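\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}

\title{Faces of Arbitrary Dimension in Random 0/1-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  Let $P$ be the convex hull of $n$ random vertices of the $d$-cube, and
  let $\varphi_k(P)$ be its number of $k$-faces divided by
  $\binom{n}{k+1}$. Kaibel proved that, for fixed~$k$, this density drops
  from one to zero at $n=2^{(\tau_k+o(1))d}$. We determine the threshold
  $N_k$, including its constant factor, for every $k=k(d)$ between $1$ and
  $d-1$. For $k=o(d)$ it is
  $$
  N_k\ \sim\ \sqrt{\frac{2\pi d^3}{e^3(k+1)}}\ 2^{\tau_kd}\ .
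  $$
  If $k/\sqrt d\to\infty$, the drop takes place between
  $(1-\varepsilon)N_k$ and $(1+\varepsilon)N_k$. If $k=O(\sqrt d)$, the
  transition is gradual on this scale: $\varphi_k(P)$ is concentrated
  around $\Phi\big(\log_2(N_k/n)/(\sigma_k\sqrt d)\big)$, where $\Phi$ is
  the normal distribution function and $\sigma_k$ is an explicit number of
  order $1/k$.
\end{abstract}

% --------------------------------------------------
\section{Introduction and Results}
\label{sec:intro}

Much of our knowledge about typical 0/1-polytopes has the form of threshold
theorems. Dyer, F\"uredi, and McDiarmid~\cite{DFM92} found the number of
random cube vertices at which their convex hull starts to fill the cube.
Their estimates for halfspaces later led to superexponential lower bounds on
facet numbers (see~\cite{BP01,GGM05} and, for recent progress,
\cite{Fri26,BP26}). At the other end of the face lattice, the graphs of
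random 0/1-polytopes are now known to expand well~\cite{CDLS26,GT26}, and
Babecki, Elling, and Ferber~\cite{BEF25} have located the threshold for these
graphs to be complete.

This paper deals with faces of all dimensions in between. If a polytope $P$
has $n$ vertices and $f_k(P)$ faces of dimension~$k$, its \emph{$k$-face
density} is
$$
\varphi_k(P)\ :=\ f_k(P)\Big/\binom{n}{k+1}\ .
$$
Kaibel and Remshagen~\cite{KR03} (for $k=1$, reproved in~\cite{BEF25}) and
Kaibel~\cite{Kai04} (for every fixed~$k$) found constants $\tau_k$ such that
the expected density of a random 0/1-polytope in $\R^d$ tends to one for
$n\le2^{(\tau_k-\varepsilon)d}$ and to zero for
$n\ge2^{(\tau_k+\varepsilon)d}$. This leaves a gap of exponential size, and
it does not cover faces whose dimension grows with~$d$.

For Gaussian instead of 0/1-points, growing $k$ has been studied by Vershik
and Sporyshev~\cite{VS92} and by Donoho and Tanner~\cite{DT05,DT09}. In the
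range $n=O(d)$, such phase transitions are universal for large classes of
distributions~\cite{BLM15,OT18}. For 0/1-points with $n/d\to\infty$ and
$k\to\infty$, the results we are aware of are one-sided, such as the
neighborliness bounds in~\cite{ALPT11} and the related recovery guarantees
in~\cite{AR10}.

We determine the threshold for all $k$. Where the density jumps, we locate
the jump up to a factor $1+o(1)$. Where it does not, we find the limiting
shape of the transition.

\subsection{Results}

Let $k=k(d)\in\{1,\dots,d-1\}$ and $r:=k+1$. All asymptotics refer to
$d\to\infty$, and \emph{whp} means with probability $1-o(1)$. We write $\log$
and $\ln$ for the binary and natural logarithms, $h$ for the binary entropy
function, and $|\cdot|$ for the Euclidean norm. By $g$ we denote a standard
normal variable or vector, and by $\Phi$ the normal distribution function.

If $\xi$ is the average of $r$ independent fair bits, put
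$$
\tau_k\ :=\ 1-\E\,h(\xi)\qquad\text{and}\qquad\sigma_k^2\ :=\ \Var h(\xi)\ .
$$
The numbers $\tau_k$ are those of~\cite{Kai04}. For instance,
$\tau_1=\sigma_1=\frac12$, $\tau_2\approx0.311$, and $\sigma_2\approx0.398$.
For $0<\rho\le1$, let
$$
\nu(\rho)\ :=\ \rho+\max_{u\ge0}\frac{1-\rho(1+u^2)}{\psi(u)}\ ,
\qquad\text{where}\quad\psi(u):=\E\,(g-u)_+^2\ .
$$
This continuous function describes the weak Donoho--Tanner curve. Our
threshold is
$$
N_k\ :=\ d\;\nu(r/d)\;e^{-d/(2r)}\;2^{\tau_kd}\ .
$$

It will be convenient to replace $\{0,1\}^d$ by the affinely equivalent set
$V_d:=\{-1,1\}^d$. For $z\in[-1,1]^d$, define
$$
I(z)\ :=\ \sum_{i=1}^d\iota(z_i)\ ,\qquad
\iota(x)\ :=\ \Big(1-h\big(\tfrac{1+x}2\big)\Big)\ln2
\ =\ \frac{x^2}2+\frac{x^4}{12}+O(x^6)\ .
$$
We have $x^2/2\le\iota(x)\le x^2\ln2$. The moments of the binomial
distribution therefore give
\begin{equation}
  \label{eq:moments}
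  \tau_k\le\frac1r\ ,\qquad
  \tau_k\ln2=\frac1{2r}+O(r^{-2})\ ,\qquad
  \sigma_k=\Theta(1/r)\ .
\end{equation}
In particular, $N_k\sim\nu(\rho)d$ if $r/d\to\rho>0$. For $\rho\to0$, use
$\psi(u)\sim\sqrt{2/\pi}\,u^{-3}e^{-u^2/2}$ and substitute $u^2=1/\rho-1-s$
with $s\ge0$. The quotient in the definition of $\nu$ is then at most
$(1+o(1))\sqrt{\pi/(2\rho)}\,s\,e^{(1/\rho-1-s)/2}$, with asymptotic equality
at the maximizer $s=2$. Hence
\begin{equation}
  \label{eq:Nk}
  N_k\ \sim\ \kappa\,2^{\tau_kd}\quad\text{for }k=o(d)\ ,\qquad
  \text{where}\quad\kappa:=\sqrt{\frac{2\pi d^3}{e^3r}}\ .
\end{equation}

Most of the work is done in a model with independent points. Choose
$S_1,\dots,S_r,X_1,X_2,\dots\in V_d$ independently and uniformly at random.
Let $S:=\{S_1,\dots,S_r\}$, let $b$ be the average of $S_1,\dots,S_r$, and
put
$$
N(S)\ :=\ \kappa\,e^{I(b)}\ .
$$
We call $S$ \emph{$m$-exposed} if $S_1,\dots,S_r$ are affinely independent
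and $\aff S$ misses $\conv\{X_j:j\le m\}$. We call $S$ \emph{$m$-buried} if
$\aff S$ meets $\conv\{X_j:j\le m,\ X_j\notin\aff S\}$. The first property is
preserved when $m$ decreases, and the second one when $m$ increases.

\begin{theorem}
  \label{thm:single}
  Let $0<\varepsilon<\frac12$.
  \begin{enumerate}
  \item If $r=o(d)$, then whp $S$ is $(e^{I(b)}/d)$-exposed and
    $5d^3e^{I(b)}$-buried.
  \item If $r=o(d)$ and $r\ge\sqrt d/\ln^2d$, then whp $S$ is
    $(1-\varepsilon)N(S)$-exposed and $(1+\varepsilon)N(S)$-buried.
  \item Let $r/d\to\rho>0$ and $m/d\to\lambda\in[0,\infty)$. Then whp $S$ is
    $m$-exposed if $\rho+\lambda<\nu(\rho)$, and $m$-buried if
    $\rho+\lambda>\nu(\rho)$.
  \end{enumerate}
\end{theorem}

The third part is a direct consequence of the universality theorem of Oymak
and Tropp~\cite{OT18}, who also point out its relevance for faces of random
polytopes. We include it to cover all~$k$. From Theorem~\ref{thm:single} we
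obtain our main result.

\begin{theorem}
  \label{thm:main}
  Let $k=k(d)$ and $n=n(d)$ satisfy $1\le k\le d-1$ and $k+1\le n\le2^d$.
  Let $P:=\conv W$, where $W$ is a uniformly random $n$-element subset of
  $\{0,1\}^d$.
  \begin{enumerate}
  \item If $k=O(\sqrt d)$, then
    $$
    \E\,\bigg|\,\varphi_k(P)-
    \Phi\Big(\frac{\log N_k-\log n}{\sigma_k\sqrt d}\Big)\bigg|\ =\ o(1)\ .
    $$
  \item If $k/\sqrt d\to\infty$, then, for every $\varepsilon>0$,
    $$
    \E[\varphi_k(P)]\ =\
    \begin{cases}
      1-o(1) & \text{ if } n\le(1-\varepsilon)N_k\ ,\\
      o(1)   & \text{ if } n\ge(1+\varepsilon)N_k\ .
    \end{cases}
    $$
  \end{enumerate}
\end{theorem}

For fixed $k$ and $n=2^{\tau_kd+c\sqrt d+o(\sqrt d)}$, the density thus
converges in probability to $\Phi(-c/\sigma_k)$. This contains the theorems
of~\cite{KR03,Kai04}. The result can also be read with $n$ given. If
$n/d\to\infty$ and $\log n=o(d)$, then (\ref{eq:moments}) and (\ref{eq:Nk})
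show that the density drops from one to zero at
$$
k\ =\ (1+o(1))\,\frac{d}{2\ln(n/d)}\ ,
$$
as it does for Gaussian polytopes in~\cite{DT09}. Two questions are not
addressed here: the shape of the transition inside the range
$n=(1+o(1))N_k$ when $k/\sqrt d\to\infty$, and the threshold for the density
to be exactly one, which~\cite{BEF25} gives for $k=1$.

\begin{proof}[of Theorem~\ref{thm:main}]
  Let $W$ consist of the first $n$ distinct points, and $T$ of the first $r$
  distinct points, of the sequence $S_1,\dots,S_r,X_1,X_2,\dots$. Then $W$
  has the required distribution, $T$ is a uniformly random $r$-subset
  of~$W$, and whp $T=S$. Let $\chi^-(T)$ be the indicator of the event that
  $\conv T$ is a $k$-face of~$P$. Let $\chi^+(T)$ be that of the event that
  $P\cap\aff T$ is a face of~$P$. As in~\cite{Kai04}, we use
  \begin{equation}
    \label{eq:sandwich}
    \E[\chi^-(T)\mid W]\ \le\ \varphi_k(P)\ \le\ \E[\chi^+(T)\mid W]\ .
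  \end{equation}
  The upper bound holds because every $k$-face is affinely spanned by $r$ of
  its vertices.

  Assume $T=S$. If $S$ is $(n-r)$-buried, then $\chi^+(T)=0$, since a face
  that contains a convex combination contains all points used in it. If
  $n\le2^{3d/4}$, the expected number of repetitions among the first $2n$
  points is $o(n)$. So, for fixed $\varepsilon\in(0,1)$, the first
  $\lceil(1+\varepsilon)n\rceil$ points whp contain~$W$. If they do, and $S$
  is $(\lceil(1+\varepsilon)n\rceil-r)$-exposed, then $\chi^-(T)=1$ by the
  separation theorem.

  By passing to subsequences, we may assume that $r/d$ converges. If the
  limit is positive, the claim now follows from
  Theorem~\ref{thm:single}(3), monotonicity, and $N_k\sim\nu(\rho)d$.

  So let $r=o(d)$. The variable $I(b)$ is a sum of $d$ independent copies of
  $\iota(b_1)$, and $\E\,\iota(b_1)^3\le\E\,b_1^6\le15/r^3$. By
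  (\ref{eq:moments}), (\ref{eq:Nk}), and Lyapunov's central limit theorem,
  \begin{equation}
    \label{eq:clt}
    \log N(S)\ =\ \log N_k+\sigma_k\sqrt d\,Z+o(1)\ ,
  \end{equation}
  where $Z$ converges in distribution to~$g$. In particular, whp
  $N(S)\le2^{3d/4}$.

  Let $\chi(T)$ be the indicator of $N(T)\ge n$. We may assume that either
  $r\le\sqrt d/\ln^2d$ for all~$d$, or $r>\sqrt d/\ln^2d$ for all~$d$. In
  the first case, put $\Delta:=3\log d$. In the second case, let $\Delta>0$
  be an arbitrarily small constant. By the first and second part of
  Theorem~\ref{thm:single}, respectively, whp
  \begin{equation}
    \label{eq:alternative}
    \chi^-(T)=\chi^+(T)=\chi(T)\qquad\text{or}\qquad
    |\log N(S)-\log n|\le\Delta\ .
  \end{equation}

  If $k/\sqrt d\to\infty$, then $\sigma_k\sqrt d\to0$. Thus $N(S)/N_k\to1$
  in probability, and the second claim follows from (\ref{eq:sandwich}) and
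  (\ref{eq:alternative}).

  If $k=O(\sqrt d)$, then $\sigma_k\sqrt d$ is bounded away from zero.
  By~(\ref{eq:clt}), the second event in~(\ref{eq:alternative}) has
  probability $O(\Delta/(\sigma_k\sqrt d))+o(1)$, which is arbitrarily small
  in both cases. Hence $\varphi_k(P)-\E[\chi(T)\mid W]$ tends to zero
  in~$L^1$. Moreover, by~(\ref{eq:clt}), $\E\,\chi(T)$ differs by $o(1)$
  from the value of $\Phi$ in the theorem.

  It remains to show that $\E[\chi(T)\mid W]$ has variance $o(1)$. For
  $n<d^2$ this is clear, because then $\E\,\chi(T)\to1$. Otherwise, two
  independent random $r$-subsets of $W$ are disjoint with probability
  $1-O(r^2/n)=1-o(1)$. Given that they are, their joint law is within total
  variation distance $O(r^22^{-d})$ of that of two independent copies
  of~$S$.\qed
\end{proof}

\subsection{Overview of the proof of Theorem~\ref{thm:single}}

Sections~\ref{sec:depth} and~\ref{sec:cut} prove the two halves of the first
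part. The scheme is that of~\cite{Kai04}, but the losses are only polynomial.
Section~\ref{sec:linear} states the theorem of Oymak and Tropp and derives
the third part.

The second part, proved in Section~\ref{sec:middle}, is the main one. There,
the number of points is far too large for the universality theorem. However,
only $O(d)$ of them lie near a certain hyperplane that approximately
contains~$S$. We couple these points with independent sign vectors and apply
the theorem to the latter. This gives approximate solutions, which we then
turn into exact statements.

Throughout, $\mu$ is the uniform distribution on~$V_d$, and $X$ has
law~$\mu$. For $u\in\R^d$, put
$$
\Lambda(u):=\sum_i\ln\cosh u_i\qquad\text{and}\qquad
\mu_u(x):=e^{u\cdot x-\Lambda(u)}\mu(x)\ .
$$
Under $\mu_u$, the coordinates are independent with means $\tanh u_i$. We
have $I(z)=\sup_u(u\cdot z-\Lambda(u))$. Let $M$ be the $r\times d$ matrix
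with rows $S_1,\dots,S_r$ and columns $c_1,\dots,c_d$, and let $G:=MM^T$. We
use two standard facts~\cite[Sect.~4.4 and~4.6]{Ver18}. A random
$d\times O(d)$ sign matrix whp has operator norm $O(\sqrt d)$, and, for
$r=o(d)$, whp
\begin{equation}
  \label{eq:gram}
  \text{all eigenvalues of $G$ are }(1+o(1))d\ .
\end{equation}

% --------------------------------------------------
\section{Halfspaces through a point of the cube}
\label{sec:depth}

Lower bounds for the measure of a halfspace in terms of $I$ go back
to~\cite{DFM92}, where the loss is $e^{o(d)}$. Sharper bounds for points with
small coordinates appear in~\cite{GGM05,BP26}. We need a bound that is valid
on the whole cube, boundary included. We use exponential tilting as those
papers do, but combine it with the Efron--Stein inequality.

\begin{lemma}
  \label{lem:depth}
  Every closed halfspace $H$ that contains a point $z\in[-1,1]^d$ satisfies
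  $\mu(H)\ge e^{-I(z)}/(4d)$.
\end{lemma}

\begin{proof}
  Write $H=\{x:u\cdot x\ge a\}$. After reflecting coordinates, we have
  $u\ge0$. We may assume $\mu(H)<\frac12$. Since $\mu_{su}(H)$ is continuous
  in $s$ and tends to one as $s\to\infty$, there is an $s>0$ with
  $\mu_{su}(H)=\frac12$.

  Let $B_i$ be the set of those $x\in V_d\setminus H$ that move into $H$
  when the $i$-th sign is changed. Clearly $\mu(B_i)\le\mu(H)$. Let $p_i$ be
  the $\mu_{su}$-probability of $x_i=1$, and let $q_i$ be the probability
  that changing $x_i$ changes membership in~$H$. Then
  $\mu_{su}(B_i)=(1-p_i)q_i$. The Efron--Stein inequality for the indicator
  of $H$ gives
  $$
  \tfrac14\ \le\ \sum_ip_i(1-p_i)q_i\ \le\ \sum_i\mu_{su}(B_i)\ .
  $$
  For $x\notin H$, we have
  $\mu_{su}(x)/\mu(x)\le e^{su\cdot z-\Lambda(su)}\le e^{I(z)}$. Hence
  $\frac14\le d\,e^{I(z)}\mu(H)$.\qed
\end{proof}

Now let $r=o(d)$, condition on $S$, and put
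$m:=\lfloor5d^3e^{I(b)}\rfloor$. If $b\notin\conv\{X_1,\dots,X_m\}$, then
some closed halfspace contains $b$ and none of these points. For $d\ge2$,
halfspaces cut at most $2^{d^2}$ different subsets from~$V_d$
(see~\cite{Cov65}). By Lemma~\ref{lem:depth}, the event thus has probability
at most $2^{d^2}e^{-d^2}=o(1)$.

An affine subspace of dimension at most $k$ projects injectively onto some
$k$ coordinates. Therefore
\begin{equation}
  \label{eq:aff}
  \mu(\aff S)\ \le\ 2^{k-d}\ .
\end{equation}
By~(\ref{eq:clt}), whp $m\le2^{3d/4}$, so whp none of $X_1,\dots,X_m$ lies in
$\aff S$. Thus, $S$ is whp $m$-buried.

% --------------------------------------------------
\section{A shallow cut through $S$}
\label{sec:cut}

We complete the proof of Theorem~\ref{thm:single}(1). The starting point is
the normal vector used in~\cite{Kai04}. Instead of discarding coordinates in
order to make it constant on~$S$, we add a correction of bounded length.

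Define $u^0\in\R^d$ by $u^0_i:=\artanh b_i$ if $|b_i|<1$, and by
$u^0_i:=b_i\ln d$ otherwise. With $\tanh$ applied to each coordinate, we have
$$
u^0\cdot b-\Lambda(u^0)\ \ge\ I(b)-1\qquad\text{and}\qquad
|\tanh u^0-b|\ \le\ 1\ .
$$
The vector
$$
v\ :=\ Mu^0-(u^0\cdot b)\one\ =\ \sum_iu^0_i(c_i-b_i\one)\ \in\ \R^r
$$
is a sum of independent vectors. They are centered, because the rows of $M$
are exchangeable. Since $|c_i-b_i\one|^2=r(1-b_i^2)$ and
$(1-x^2)\artanh^2x\le x^2$, we get $\E|v|^2\le dr\,\E\,b_1^2=d$.

On the event~(\ref{eq:gram}), the points of $S$ are linearly independent. Put
$\eta:=-M^TG^{-1}v$ and $u:=u^0+\eta$. Then $Mu=(u^0\cdot b)\one$, so $u$ is
constant on $\aff S$. Furthermore, $|\eta|^2=v^TG^{-1}v\le2|v|^2/d$ is
bounded in probability. As $(\ln\cosh)''\le1$, Markov's inequality yields
\begin{align*}
  \ln\mu\{x:u\cdot x\ge u\cdot b\}\ &\le\ \Lambda(u)-u\cdot b\\
  &\le\ \Lambda(u^0)-u^0\cdot b+(\tanh u^0-b)\cdot\eta+\tfrac12|\eta|^2\\
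  &\le\ -I(b)+1+|\eta|+\tfrac12|\eta|^2\ .
\end{align*}
Consequently, this halfspace whp contains none of the first $e^{I(b)}/d$
points~$X_j$, and $S$ is whp $(e^{I(b)}/d)$-exposed.

% --------------------------------------------------
\section{The linear case}
\label{sec:linear}

The \emph{statistical dimension}~\cite{ALMT14} of a closed convex cone
$K\subseteq\R^D$ is
$$
\delta(K)\ :=\ \E\Big(\max_{y\in K,\,|y|\le1}g\cdot y\Big)^2\ .
$$
The maximum equals the distance of $g$ from the polar cone of~$K$. The
following is the case of sign matrices in~\cite[Theorem~I]{OT18}.

\begin{theorem}[Oymak and Tropp]
  \label{thm:OT}
  Fix $C,\gamma>0$. Let $D\le Cd$, and let $A$ be a $d\times D$ matrix of
  independent uniform signs. The following holds uniformly over all closed
  convex cones $K\subseteq\R^D$.
  \begin{enumerate}
  \item If $\gamma d\le\delta(K)\le(1-\gamma)d$, then whp
    $K\cap\ker A=\{0\}$.
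  \item If $\delta(K)\ge(1+\gamma)d$, then whp $K\cap\ker A\ne\{0\}$.
  \end{enumerate}
\end{theorem}

To prove Theorem~\ref{thm:single}(3), let $A$ have the columns
$S_1,\dots,S_r,X_1,\dots,X_m$, and let
$$
K\ :=\ \Big\{y\in\R^{r+m}\ :\ \sum_jy_j=0,\ y_j\ge0\text{ for }j>r\Big\}\ .
$$
The squared distance of $g$ from the polar cone is
$$
\min_{u\in\R}\Big(\sum_{j\le r}(g_j-u)^2+\sum_{j>r}(g_j-u)_+^2\Big)\ .
$$
This expression is convex and coercive in~$u$. The law of large numbers
therefore gives
$$
\delta(K)/d\ \longrightarrow\
\min_{u\ge0}\big(\rho(1+u^2)+\lambda\psi(u)\big)\ .
$$
The limit is at least~$\rho$. It is less than one if
$\rho+\lambda<\nu(\rho)$, and greater than one if $\rho+\lambda>\nu(\rho)$.

If $K\cap\ker A=\{0\}$, then $S$ is $m$-exposed. If $K\cap\ker A\ne\{0\}$ and
$S_1,\dots,S_r,X_j$ are affinely independent for every $j\le m$, then $S$ is
$m$-buried. This independence holds whp, because $r\le d$, $m=O(d)$, and
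$d+1$ random points of $V_d$ are affinely dependent with exponentially small
probability~\cite{KKS95}. So the claim follows from Theorem~\ref{thm:OT}.

% --------------------------------------------------
\section{The intermediate case}
\label{sec:middle}

We now prove Theorem~\ref{thm:single}(2). Thus, $r=o(d)$ and
$r\ge\sqrt d/\ln^2d$ in this section.

\subsection{Preliminaries}

Let $\theta$ be the point of $\aff S$ closest to the origin. Then
$\theta\cdot x=|\theta|^2$ for all $x\in\aff S$.

\begin{lemma}
  \label{lem:foot}
  Whp, the points $S_1,\dots,S_r$ are linearly independent, and
  $$
  |\theta|^2=(1+o(1))\frac dr\ ,\qquad|b-\theta|^2=1+o(1)\ ,\qquad
  \|b\|_\infty,\|\theta\|_\infty\le d^{-1/5}\ .
  $$
\end{lemma}

\begin{proof}
  We work on the event~(\ref{eq:gram}). We have
  $|\theta|^2=1/(\one^TG^{-1}\one)$, which gives the first estimate, and
  $\theta_i=|\theta|^2c_i^TG^{-1}\one$.

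  The matrix $G_i:=G-c_ic_i^T$ is independent of $c_i$, and its eigenvalues
  are at least $d/2$, since $|c_i|^2=r=o(d)$. By the Sherman--Morrison
  formula, $|c_i^TG^{-1}\one|\le|c_i^TG_i^{-1}\one|$. As
  $|G_i^{-1}\one|\le2\sqrt r/d$, Hoeffding's inequality shows that whp
  $\|\theta\|_\infty\le8\sqrt{(\ln d)/r}$. It gives the same bound for
  $\|b\|_\infty$. This proves the last estimate.

  The vector $b-\theta$ is the orthogonal projection of $b$ onto
  $M^T(\one^\perp)$. Hence
  $$
  |b-\theta|\ =\ \max_{0\ne a\perp\one}\frac{a\cdot Mb}{|M^Ta|}
  \ =\ (1+o(1))\frac{|v|}{\sqrt d}\ ,
  $$
  where now $v:=\sum_iv_i$ with $v_i:=b_i(c_i-b_i\one)$. The $v_i$ are
  independent, identically distributed, and centered. They satisfy
  $\E|v_i|^2=1-O(1/r)$, $\E|v_i|^2\le1$, and $\E|v_i|^4\le3$. By symmetry,
  their covariance matrix is a multiple of the projection onto $\one^\perp$,
  so $\E(v_1\cdot v_2)^2\le1/(r-1)$. Therefore $\E|v|^2=(1+o(1))d$ and
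  $\Var|v|^2\le3d+2d^2/(r-1)=o(d^2)$.\qed
\end{proof}

From now on, $S$ is a fixed set with these properties. All estimates will be
uniform in~$S$.

Sort the coordinates by the values $\theta_i$, and cut them into consecutive
\emph{blocks} of sizes between $d^{1/4}$ and $3d^{1/4}$. Let $\mathcal B$ be
the space of vectors that are constant on each block, so
$\dim\mathcal B\le d^{3/4}$. Let $z$ be the orthogonal projection of $\theta$
onto~$\mathcal B$, and put $t:=|z|$. The ranges of $\theta$ on the blocks add
up to at most $2d^{-1/5}$. Hence
\begin{equation}
  \label{eq:z}
  |\theta-z|^2\le12\,d^{1/4-2/5}=o(1)\ ,\qquad
  \|z\|_\infty\le d^{-1/5}\ ,\qquad t^2\sim d/r\to\infty\ .
\end{equation}

Both $\iota(x)$ and $x^2-\ln\cosh x$ equal $x^2/2+x^4/12+O(x^6)$. The error
terms sum to $O(d^{-1/5})$ over the coordinates of $b$ or~$z$, and
$|\sum_i(b_i^4-z_i^4)|\le4d^{-3/5}\sqrt d\,|b-z|=o(1)$. Since
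$|b|^2-t^2=|b-\theta|^2+|\theta-z|^2=1+o(1)$, we obtain
$$
t^2-\Lambda(z)\ =\ I(b)-\tfrac12+o(1)\ .
$$
Let $\beta\in\{1-\varepsilon,1+\varepsilon\}$ and
$m:=\lfloor\beta N(S)\rfloor$. Then $m=e^{o(d)}$, and the definition of
$\kappa$ gives
\begin{equation}
  \label{eq:m}
  \frac{m\,e^{\Lambda(z)-t^2}}{\sqrt{2\pi}\,t}\ =\ (1+o(1))\,\frac{\beta d}e\ .
\end{equation}
Only the points $X_1,\dots,X_m$ are considered below. Define the
\emph{height} $Y(x):=z\cdot x-t^2$, and put $Y_j:=Y(X_j)$. The height of a
point depends only on its block sums.

\subsection{The points near the cut}

\begin{lemma}
  \label{lem:local}
  Fix $R>0$. The following holds uniformly for $\eta\perp z$ with
  $|\eta|\le R$.
  \begin{enumerate}
  \item For every fixed bounded interval $J$ of positive length,
    $$
    m\,\E\big[e^{\eta\cdot X};\,Y(X)\in J\big]\ =\
    (1+o(1))\,\frac{\beta d}e\,e^{\Lambda(\eta)}\int_Je^{-x}\,dx\ .
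    $$
  \item If $d$ is large, then, for all intervals $J$ of length one,
    $$
    m\,\E\big[e^{\eta\cdot X+Y(X)};\,Y(X)\in J\big]\ \le\ d\,e^{R^2/2}\ .
    $$
  \end{enumerate}
\end{lemma}

\begin{proof}
  For every interval $J$, we have
  \begin{equation}
    \label{eq:tilt}
    \E\big[e^{\eta\cdot X+Y(X)};\,Y(X)\in J\big]\ =\
    e^{\Lambda(z+\eta)-t^2}\,\mu_{z+\eta}(Y\in J)\ .
  \end{equation}
  Using $z\cdot\eta=0$, $|\tanh x-x|\le|x|^3/3$, and (\ref{eq:z}), we find
  \begin{align*}
    \Lambda(z+\eta)-\Lambda(z)-\Lambda(\eta)\
    &=\ \sum_i\ln(1+\tanh z_i\tanh\eta_i)\\
    &=\ O\Big(\sum_i\big(|z_i|^3|\eta_i|+|z_i||\eta_i|^3
      +z_i^2\eta_i^2\big)\Big)\ =\ o(1)\ .
  \end{align*}
  Under $\mu_{z+\eta}$, the height has mean
  $$
  \sum_iz_i\big(\tanh(z_i+\eta_i)-z_i-\eta_i\big)\ =\
  O\big(t\,d^{-1/10}+d^{-1/5}\big)\ =\ o(t)
  $$
  and variance $\sum_iz_i^2(1-\tanh^2(z_i+\eta_i))=(1+o(1))t^2$. Its centered
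  summands are bounded by $2d^{-1/5}$. The error in the Berry--Esseen
  theorem is therefore $o(1/t)$.

  It follows that $\sqrt{2\pi}\,t\,\mu_{z+\eta}(Y\in J)$ tends to the length
  of $J$ if $J$ is fixed, and is at most $1+o(1)$ for all $J$ of length one.
  With (\ref{eq:m}) and (\ref{eq:tilt}), this gives the second claim. The
  first one follows by cutting $J$ into short intervals.\qed
\end{proof}

We draw three conclusions. First, let $f$ be a fixed piecewise continuous
function of polynomial growth that vanishes to the left of some point.
Lemma~\ref{lem:local} with $\eta=0$ and Chebyshev's inequality show that whp
\begin{equation}
  \label{eq:lln}
  \sum_jf(Y_j)\ =\ \frac{\beta d}e\int f(x)e^{-x}\,dx+o(d)\ .
\end{equation}

Second, fix $J$ as in the first part of the lemma. Then
$\E[e^{\eta\cdot X}\mid Y(X)\in J]=e^{\Lambda(\eta)}+o(1)$, uniformly for
bounded $\eta\perp z$. For a unit vector $\eta\perp z$ and fixed $s>0$,
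Jensen's inequality applied to $\pm s\eta$ bounds the absolute value of the
conditional mean of $\eta\cdot X$ by $s/2+o(1)$. Since also
$x^2\le e^x+e^{-x}$, we get, uniformly for unit vectors $\eta\perp z$,
\begin{equation}
  \label{eq:condmoments}
  \E[\eta\cdot X\mid Y(X)\in J]=o(1)\ ,\qquad
  \E[(\eta\cdot X)^2\mid Y(X)\in J]\le4\ .
\end{equation}

Third, $\Lambda(\eta)\ge\ln\cosh1$ holds for all unit vectors. So, for large
$d$, the conditional means of $e^{\eta\cdot X}$ and $e^{2\eta\cdot X}$ are at
least $\frac32$ and at most $8$, respectively. By the Cauchy--Schwarz
inequality,
\begin{equation}
  \label{eq:smallball}
  \mathbb P\big[\eta\cdot X\ge\tfrac15\ \big|\ Y(X)\in J\big]
  \ \ge\ \tfrac1{200}\ .
\end{equation}
Without the conditioning, the same argument gives (\ref{eq:smallball}) for
all unit vectors $\eta\in\R^d$.

\medskip

Next, we construct sign vectors $X'_j$, independently for each~$j$. For each
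block, draw a new number of plus signs from the symmetric binomial
distribution, independently of everything else. Then change a uniformly
random set of entries of $X_j$ in this block, all of the same sign, so as to
reach that number. Let $X'_j$ be the result.

Given the old and the new block sums, the law of $(X_j,X'_j)$ is invariant
under permutations within blocks. Consequently, \emph{the $X'_j$ are
independent, uniform on~$V_d$, and independent of the block sums of all the
$X_j$}. In particular, they are independent of the heights.

For a constant $L$, let $T:=\{j:Y_j\ge-L\}$. By~(\ref{eq:lln}), whp
$|T|\le de^L$. Let $D$ be the matrix whose columns $D_j$, $j\in T$, are the
orthogonal projections of $X_j-X'_j$ onto $\mathcal B^\perp$.

\begin{lemma}
  \label{lem:coupling}
  For every fixed $L$, the operator norm of $D$ is whp $o(\sqrt d)$.
\end{lemma}

\begin{proof}
  Put $p:=d^{-1/10}$. Call a point \emph{balanced} if its average over each
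  block lies in $[-p,p]$. Under $\mu$, as well as under $\mu_z$, a point is
  unbalanced with probability at most $2d\exp(-d^{1/20}/8)$, by Hoeffding's
  inequality. On the set $\{Y\ge-L\}$, we have
  $m\mu\le m\,e^{\Lambda(z)-t^2+L}\mu_z=O(dt)\mu_z$ by~(\ref{eq:m}). Hence
  whp $X_j$ and $X'_j$ are balanced for all $j\in T$.

  Condition on all block sums, assuming this event and $|T|\le de^L$. The
  columns $D_j$ are independent. On a block of size~$\ell$, the vector
  $X_j-X'_j$ is $\pm2$ times the indicator of a uniformly random subset of a
  given size, which is at most $p\ell$. Different blocks are independent.
  Therefore $D_j$ is centered, $|D_j|^2\le4pd$, and $\|\E D_jD_j^T\|\le4p$.
  The matrix Chernoff bound~\cite[Theorem~5.1.1]{Tro15} gives
  $$
  \E\|D\|^2\ =\ \E\Big\|\sum_jD_jD_j^T\Big\|\ \le\
  2\Big\|\sum_j\E D_jD_j^T\Big\|+4pd\ln d\ =\ o(d)\ .
  $$
  Markov's inequality finishes the proof.\qed
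\end{proof}

\begin{lemma}
  \label{lem:span}
  There is an absolute constant $L_0\ge2$ such that whp the following holds.
  For every $\eta\perp z$, there is a $j$ with $-L_0\le Y_j\le-1$ and
  $\eta\cdot X_j\ge|\eta|/5$. For every $\eta\in\R^d$, there is a $j$ with
  $-L_0\le Y_j\le-1$ and $\eta\cdot X'_j\ge|\eta|/5$.
\end{lemma}

\begin{proof}
  By the $\varepsilon$-net theorem~\cite{BEHW89}, there is an absolute
  constant $C_0$ such that $C_0d$ independent samples from any distribution
  on $\R^d$ whp meet all closed halfspaces of probability at least
  $\frac1{200}$. By~(\ref{eq:lln}), if $L_0$ is large enough, whp at least
  $C_0d$ heights lie in $[-L_0,-1]$. Condition on the set of these indices,
  and apply (\ref{eq:smallball}) and its unconditioned version.\qed
\end{proof}

The constant in the threshold comes from the following integrals. For $u>0$,
the substitution $w=g+ux$ gives
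\begin{equation}
  \label{eq:F}
  F(u)\ :=\ \int_\R\E\,(g+ux)_+^2\,e^{-x}\,dx\ =\ 2u^2\,\E\,e^{g/u}
  \ =\ 2u^2e^{1/(2u^2)}\ .
\end{equation}
The minimum of $F$ is $F(1/\sqrt2)=e$. Differentiating, we obtain
\begin{align}
  \label{eq:F1}
  \int_\R x\,\E\,(g+ux)_+\,e^{-x}\,dx\ &=\ \tfrac12F'(u)\ =\
  \big(2u-\tfrac1u\big)e^{1/(2u^2)}\ ,\\
  \label{eq:F2}
  \int_\R\E\big[g\,(g+ux)_+\big]\,e^{-x}\,dx\ &=\ F(u)-\tfrac u2F'(u)\ =\
  e^{1/(2u^2)}\ .
\end{align}

\subsection{The case $\beta=1+\varepsilon$}

We show that whp $\theta\in\conv\{X_1,\dots,X_m\}$. By (\ref{eq:aff}) and
$m=e^{o(d)}$, this implies that $S$ is whp $m$-buried.

Choose $u>1/\sqrt2$ so close to $1/\sqrt2$ that
$$
\frac\beta e\cdot\frac{\big(e^{1/(2u^2)}\big)^2}{F(u)}\ >\ 1\ .
$$
The integral (\ref{eq:F1}) is then positive. Now restrict the integrals
(\ref{eq:F})--(\ref{eq:F2}) to $[-L,L)$, and replace $x$ by
$\gamma\lfloor x/\gamma\rfloor$ everywhere except in the factor $e^{-x}$. We
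fix $\gamma>0$ so small, and a multiple $L$ of $\gamma$ so large, that both
strict inequalities remain valid for the modified integrals.

Let $T':=\{j:-L\le Y_j<L\}\subseteq T$, and put
$\bar Y_j:=\gamma\lfloor Y_j/\gamma\rfloor$ for $j\in T'$. For a small
constant $a_0>0$, consider the convex cone
$$
K\ :=\ \Big\{y\in\R^{T'}\ :\ y\ge0,\
\sum_jy_j\bar Y_j\ge a_0\sqrt d\,|y|\Big\}\ .
$$
To bound $\delta(K)$ from below, take the vector $y^*$ with
$y^*_j:=(g_j+u\bar Y_j)_+$. By (\ref{eq:lln}) and the law of large numbers
for~$g$, the quantities $|y^*|^2$, $\sum_jy^*_j\bar Y_j$, and $g\cdot y^*$
are whp equal to $(1+o(1))\beta d/e$ times the three modified integrals.
Thus, if $a_0$ is small enough, whp $y^*\in K$ and
$(g\cdot y^*)^2/|y^*|^2\ge(1+2a_0)d$. It follows that whp
$\delta(K)\ge(1+a_0)d$.

The $X'_j$ are independent of~$K$. By Theorem~\ref{thm:OT}, there is whp a
unit vector $y\in K$ with $\sum_jy_jX'_j=0$. We choose it as a function of
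$T'$, the $\bar Y_j$, and the~$X'_j$. Note that $\|y\|_1=O(\sqrt d)$.

We claim that whp
\begin{equation}
  \label{eq:small}
  \text{the projection of }\sum_jy_jX_j\text{ onto $z^\perp$ has length }
  o(\sqrt d)\ .
\end{equation}
The projection onto $\mathcal B^\perp$ is $Dy$, which is covered by
Lemma~\ref{lem:coupling}. Let $Q$ be the orthogonal projection onto
$\mathcal B\cap z^\perp$. The vector $QX_j$ depends only on the block sums
of~$X_j$. So, given $T'$, the $\bar Y_j$, and the~$X'_j$, the vectors $QX_j$
with $j\in T'$ are independent. Each is distributed as $QX$ conditioned on
$Y(X)$ lying in one of finitely many fixed intervals.
By~(\ref{eq:condmoments}), the conditional expectation of $|\sum_jy_jQX_j|^2$
is at most
$$
o(1)\,\|y\|_1^2+4\dim\mathcal B\ =\ o(d)\ .
$$
This proves~(\ref{eq:small}).

Suppose now that $\theta\notin\conv\{X_1,\dots,X_m\}$. Then there are
$a\in\R$ and $\eta\perp z$ with $(az+\eta)\cdot(X_j-\theta)<0$ for all~$j$.
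Since $z\cdot\theta=t^2$, this means
\begin{equation}
  \label{eq:sep}
  aY_j+\eta\cdot X_j\ <\ \eta\cdot(\theta-z)\ \le\ o(1)\,|\eta|
  \qquad\text{for all }j\ .
\end{equation}
For the index $j$ provided by Lemma~\ref{lem:span}, we get
$a|Y_j|>|\eta|/6$. Hence $a>0$, and we may scale so that $a=1$ and
$|\eta|\le6L_0$. Multiply (\ref{eq:sep}) by $y_j$ and sum over $j\in T'$.
By~(\ref{eq:small}), this gives $\sum_jy_jY_j\le o(\sqrt d)$. But $y\in K$
implies $\sum_jy_jY_j\ge\sum_jy_j\bar Y_j\ge a_0\sqrt d$, a contradiction.

\subsection{The case $\beta=1-\varepsilon$}

Fix $\gamma\in(0,1)$ with $\beta e^\gamma<1$. Let $L\ge L_0$ be a constant
that is large in terms of~$\gamma$. We will show that $S$ fails to be
$m$-exposed with probability at most $CLe^{-L/4}+o(1)$. Here and below, $C$
denotes constants that do not depend on~$L$. As $L$ can be taken arbitrarily
large, this will complete the proof.

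\paragraph{An approximately supporting hyperplane.}
Let
$$
K\ :=\ \Big\{y\in\R^T\ :\ y\ge0,\ \sum_jy_j(Y_j+\gamma)\ge0\Big\}
$$
and $u:=1/\sqrt2$. For $y\in K$, we have
$g\cdot y\le\sum_jy_j(g_j+u(Y_j+\gamma))_+$. By the Cauchy--Schwarz
inequality, (\ref{eq:lln}), and (\ref{eq:F}), whp
$$
\delta(K)\ \le\ \sum_{j\in T}\psi\big(-u(Y_j+\gamma)\big)\ \le\
\frac{\beta d}e\,e^\gamma F(u)+o(d)\ =\ (\beta e^\gamma+o(1))\,d\ .
$$
Moreover, $K$ contains the orthant on the coordinates with $Y_j\ge0$, so whp
$\delta(K)\ge d/20$. By Theorem~\ref{thm:OT}, whp no nonzero $y\in K$
satisfies $\sum_jy_jX'_j=0$. By Farkas' lemma, the system
\begin{equation}
  \label{eq:system}
  Y_j+\gamma+\eta\cdot X'_j\ \le\ 0\qquad(j\in T)
\end{equation}
then has a solution $\eta$. By Lemma~\ref{lem:span}, whp all solutions
satisfy $|\eta|\le5L_0$. Let $\eta^*$ be the solution of smallest norm if
there is a solution of norm at most $5L_0$, and let $\eta^*:=0$ otherwise.

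Given the heights, the law of $\eta^*$ is invariant under permutations and
sign changes of the coordinates. Hence $\E[\eta^*\eta^{*T}]$ is a multiple of
the identity, with trace at most $25L_0^2$. The space $\mathcal B+\lin S$ has
dimension $o(d)$. So the projection $\eta$ of $\eta^*$ onto its orthogonal
complement whp satisfies $|\eta-\eta^*|=o(1)$.

The affine function $s(x):=(\theta+\eta)\cdot x-|\theta|^2$ vanishes on
$\aff S$. Put $\zeta:=\theta-z+\eta\in\mathcal B^\perp$. Then
$$
s(X_j)\ \le\ Y_j+\zeta\cdot X_j\ ,\qquad|\zeta|\le5L_0+1\ ,
$$
and whp $|\zeta-\eta^*|=o(1)$. Define margins $w_j$ and violations $\Delta_j$
by
$$
w_j\ :=\
\begin{cases}
  \gamma & \text{ if }j\in T\\
  |Y_j|/2 & \text{ if }j\notin T
\end{cases}
\qquad\text{and}\qquad\Delta_j\ :=\ (s(X_j)+w_j)_+\ .
$$

For $j\in T$, we have $\zeta\cdot X_j=\zeta\cdot X'_j+\zeta\cdot D_j$. So
(\ref{eq:system}) implies
$\Delta_j\le|(\zeta-\eta^*)\cdot X'_j|+|\zeta\cdot D_j|$. The matrix with
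columns $X'_j$, $j\in T$, whp has norm $O(\sqrt d)$. Together with
Lemma~\ref{lem:coupling}, this shows that whp
$\sum_{j\in T}\Delta_j^2=o(d)$.

For $j\notin T$, the inequality $x_+^2\le e^{4x}$ gives
$\Delta_j^2\le e^{2Y_j+4\zeta\cdot X_j}$. The vector $\zeta$ is determined by
$T$ and the pairs $(Y_j,X'_j)$ with $j\in T$. Given these data, each $X_j$
with $j\notin T$ has the law of $X$ conditioned on $Y(X)<-L$. For large~$d$,
that event has probability at least~$\frac12$. Apply
Lemma~\ref{lem:local}(2) to the vectors $4\zeta$ and $0$ and to the intervals
$[-L-i-1,-L-i)$, $i\ge0$. Summing over $i$, we obtain
$$
\E\sum_{j\notin T}\Delta_j^2\ \le\ Cde^{-L}\qquad\text{and}\qquad
\E\sum_{j\notin T}e^{2Y_j}\ \le\ Cde^{-L}\ .
$$
Thus, with probability at least $1-Ce^{-L/2}-o(1)$, we have
\begin{equation}
  \label{eq:good}
  \sum_{j=1}^m\Delta_j^2\le2de^{-L/2}\ ,\qquad
  \sum_{j\notin T}e^{2Y_j}\le de^{-L/2}\ ,\qquad|T|\le de^L\ .
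\end{equation}

\paragraph{From approximate to exact.}
Assume that (\ref{eq:good}) holds and $S$ is not $m$-exposed. Then there is a
unit vector $y\ge0$ in $\R^m$ such that $\sum_jy_jX_j/\sum_jy_j$ lies in
$\aff S$. We get $\sum_jy_js(X_j)=0$, and hence
$\sum_jy_jw_j\le\sum_jy_j\Delta_j\le\sqrt{2d}\,e^{-L/4}$. Therefore
\begin{equation}
  \label{eq:bad}
  \sum_jy_jX_j\in\lin S\quad\text{for some }y\in\Omega\ ,
\end{equation}
where
$$
\Omega\ :=\ \Big\{y\in\R^m\ :\ |y|=1,\
\sum_j|y_j|w_j\le\sqrt{2d}\,e^{-L/4}\Big\}\ .
$$
The set $\Omega$ depends only on the heights, and we may assume that it is
not empty. It remains to show that (\ref{eq:bad}) is unlikely when the
heights satisfy the last two conditions in~(\ref{eq:good}).

We first bound $\omega:=\E\sup_{y\in\Omega}|g\cdot y|$. For $y\in\Omega$,
$$
|g\cdot y|\ \le\ L\sum_j|y_j|w_j+\Big(\sum_j(|g_j|-Lw_j)_+^2\Big)^{1/2}\ .
$$
We have $\E(|g_j|-x)_+^2\le e^{-x^2/2}$ for $x\ge0$. Since $L$ is large,
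$$
\sum_je^{-L^2w_j^2/2}\ \le\ de^{L-L^2\gamma^2/2}+\sum_{j\notin T}e^{2Y_j}
\ \le\ 2de^{-L/2}\ .
$$
Hence
\begin{equation}
  \label{eq:width}
  \omega\ \le\ (L+1)\sqrt{2d}\,e^{-L/4}\ .
\end{equation}

Split each block into pairs of coordinates, leaving out at most one
coordinate per block. Let $\partial$ be the linear map that sends $x\in\R^d$
to the vector of the numbers $(x_i-x_{i'})/2$, one for each pair $(i,i')$.
Let $A$ be the matrix with columns $\partial X_1,\dots,\partial X_m$. There
are $(\frac12-o(1))d$ pairs, and $m=e^{o(d)}$. So whp each column of $A$ has
at least $d/5$ nonzero entries.

Condition on the sums of all $X_j$ over all pairs and on their unpaired
coordinates. This determines the heights, the set~$\Omega$, and the support
of~$A$. We assume that (\ref{eq:width}) and the bound on the supports hold.
The nonzero entries of $A$ are now independent uniform signs. For every unit
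vector~$y$, Khintchine's inequality gives
$$
\E\|Ay\|_1\ \ge\ \frac1{\sqrt3}\sum_i\Big(\sum_jy_j^2A_{ij}^2\Big)^{1/2}
\ \ge\ \frac1{\sqrt3}\sum_{i,j}y_j^2A_{ij}^2\ \ge\ \frac d9\ .
$$

Let $\Pi$ be the orthogonal projection onto $\partial(\lin S)$, a space of
dimension at most~$r$. Put
$$
Z_1\ :=\ \sup_{y\in\Omega}\big|\,\|Ay\|_1-\E\|Ay\|_1\big|
\qquad\text{and}\qquad
Z_2\ :=\ \sup_{y\in\Omega}|\Pi Ay|\ .
$$
We bound these by standard tools from~\cite[Chap.~3, 4, and~6]{LT91}. Let
$\Gamma$ be a matrix of independent standard normal entries with the same
format as~$A$. By the contraction principle, the expectation of any seminorm
of $A$ is at most $\sqrt{\pi/2}$ times that of~$\Gamma$. The rows of $A$ are
independent and symmetric, so symmetrization and the contraction inequality
for Rademacher processes give
$$
\E Z_1\ \le\ 4\,\E\sup_{y\in\Omega}|\one^TAy|\ \le\
C\,\E\sup_{y\in\Omega}|\one^T\Gamma y|\ \le\ C\sqrt d\,\omega\ .
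$$
Chevet's inequality gives
$$
\E Z_2\ \le\ C\,\E\sup_{y\in\Omega}|\Pi\Gamma y|\ \le\ C(\sqrt r+\omega)\ .
$$

If $y$ is as in~(\ref{eq:bad}), then $Ay=\Pi Ay$, and thus
$$
d/9\ \le\ Z_1+\|Ay\|_1\ \le\ Z_1+\sqrt d\,Z_2\ .
$$
By Markov's inequality, (\ref{eq:width}), and $r=o(d)$, this has probability
at most
$$
C\,\frac{\omega+\sqrt r}{\sqrt d}\ \le\ CLe^{-L/4}+o(1)\ .
$$
This proves the second part of Theorem~\ref{thm:single}.

% --------------------------------------------------
\begin{thebibliography}{99}

\bibitem{ALPT11}
R.~Adamczak, A.~E. Litvak, A.~Pajor, and N.~Tomczak-Jaegermann.
Restricted isometry property of matrices with independent columns and
neighborly polytopes by random sampling.
\emph{Constr. Approx.} 34 (2011), 61--88.

\bibitem{ALMT14}
D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp.
Living on the edge: phase transitions in convex programs with random data.
\emph{Inf. Inference} 3 (2014), 224--294.

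\bibitem{AR10}
U.~Ayaz and H.~Rauhut.
Nonuniform sparse recovery with subgaussian matrices. arXiv:1007.2354.

\bibitem{BEF25}
C.~Babecki, T.~Elling, and A.~Ferber.
Sharp threshold for cliques in random 0/1 polytope graphs. arXiv:2507.03212.

\bibitem{BP01}
I.~B\'ar\'any and A.~P\'or.
On 0-1 polytopes with many facets.
\emph{Adv. Math.} 161 (2001), 209--228.

\bibitem{BLM15}
M.~Bayati, M.~Lelarge, and A.~Montanari.
Universality in polytope phase transitions and message passing algorithms.
\emph{Ann. Appl. Probab.} 25 (2015), 753--822.

\bibitem{BEHW89}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth.
Learnability and the Vapnik--Chervonenkis dimension.
\emph{J. ACM} 36 (1989), 929--965.

\bibitem{BP26}
S.~Brazitikos and M.~Pafis.
Many facets in random polytopes from product and log-concave measures.
arXiv:2608.26692.

\bibitem{CDLS26}
M.~Christoph, S.~Diskin, L.~Lichev, and B.~Sudakov.
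The Mihail--Vazirani conjecture and strong edge-expansion in random 0/1
polytopes. arXiv:2604.20589.

\bibitem{Cov65}
T.~M. Cover.
Geometrical and statistical properties of systems of linear inequalities with
applications in pattern recognition.
\emph{IEEE Trans. Electron. Comput.} 14 (1965), 326--334.

\bibitem{DT05}
D.~L. Donoho and J.~Tanner.
Neighborliness of randomly projected simplices in high dimensions.
\emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 9452--9457.

\bibitem{DT09}
D.~L. Donoho and J.~Tanner.
Counting faces of randomly projected polytopes when the projection radically
lowers dimension.
\emph{J. Amer. Math. Soc.} 22 (2009), 1--53.

\bibitem{DFM92}
M.~E. Dyer, Z.~F\"uredi, and C.~McDiarmid.
Volumes spanned by random points in the hypercube.
\emph{Random Structures Algorithms} 3 (1992), 91--106.

\bibitem{Fri26}
O.~Friedland.
A log-free lower bound for the number of facets of 0/1-polytopes.
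arXiv:2608.17127.

\bibitem{GGM05}
D.~Gatzouras, A.~Giannopoulos, and N.~Markoulakis.
Lower bound for the maximal number of facets of a 0/1 polytope.
\emph{Discrete Comput. Geom.} 34 (2005), 331--349.

\bibitem{GT26}
H.~Guo and I.~Tomon.
Random 0/1-polytopes expand rapidly. arXiv:2604.09520.

\bibitem{KKS95}
J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi.
On the probability that a random $\pm1$-matrix is singular.
\emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{Kai04}
V.~Kaibel.
Low-dimensional faces of random 0/1-polytopes.
In \emph{Proc. IPCO X}, LNCS 3064, Springer, 2004, 401--415.
arXiv:math/0311393.

\bibitem{KR03}
V.~Kaibel and A.~Remshagen.
On the graph-density of random 0/1-polytopes. arXiv:math/0306246.

\bibitem{LT91}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{OT18}
S.~Oymak and J.~A. Tropp.
Universality laws for randomized dimension reduction, with applications.
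\emph{Inf. Inference} 7 (2018), 337--446.

\bibitem{Tro15}
J.~A. Tropp.
An introduction to matrix concentration inequalities.
\emph{Found. Trends Mach. Learn.} 8 (2015), 1--230.

\bibitem{VS92}
A.~M. Vershik and P.~V. Sporyshev.
Asymptotic behavior of the number of faces of random polyhedra and the
neighborliness problem.
\emph{Selecta Math. Soviet.} 11 (1992), 181--201.

\bibitem{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
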